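\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Estimation of very high quantiles with and without a tail limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantiles exceeded with probability $n^{-\tau}$ are to be estimated from $n$ observations, locally uniformly in $\tau>0$. For independent data with a log-Generalised Weibull (log-GW) tail limit, de Valk showed that the logarithm of the target probability can be matched asymptotically, almost surely. We give a necessary and sufficient condition on a class of tails for this to be possible, with an error of smaller order than a prescribed power of $\log n$. It yields a single estimator with the following properties. First, it is strongly consistent without a tail limit, under the weakest possible condition on the subsequential limits of the tail. Second, it matches the probability itself, up to a factor $1+o(1)$, whenever the survival function is asymptotic to some logarithmico-exponential function. This includes the normal and lognormal distributions, and neither the formula nor a rate of convergence needs to be known. Third, independence can be replaced by mixing at an unknown polynomial rate, and by no slower rate.
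\end{abstract}

\begin{quote}
\textbf{Mathematics Subject Classification (2020)}: 60G70, 62G32, 26A12, 03C64
\end{quote}

\section{Introduction}

A central task of extreme value theory is to estimate quantiles lying beyond the range of the data. Let $X_1,X_2,\dots$ have a common distribution function $F$, and put
\[
R_F(x):=-\log(1-F(x)),\qquad q_F(y):=\inf\{x:R_F(x)\ge y\}\quad(y>0),
\]
so that $q_F(y)\le x$ if and only if $y\le R_F(x)$. The subscript is dropped when no confusion can arise. The quantile with probability of exceedance $n^{-\tau}$ is $q(\tau\log n)$. The error of an estimator $\hat q_n$ based on $X_1,\dots,X_n$ will be measured, as in \citet{dV}, by
\[
\hat\nu_n(z):=\frac{R(\hat q_n(z))}{R(q(z))}-1.
\]
For $\rho\ge0$, we call $\hat q_n$ \emph{consistent of order $\rho$} if
\begin{equation}\label{cons}
(\log n)^{\rho}\sup_{\tau\in[T^{-1},T]}|\hat\nu_n(\tau\log n)|\to0\quad\text{a.s.}\qquad\forall T>1 .
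\end{equation}
For continuous $F$, order $0$ means that the estimate is exceeded with probability $n^{-\tau+o(1)}$, and order $1$ means that it is exceeded with probability $n^{-\tau}(1+o(1))$.

Let $h_\theta(\lambda):=\int_1^\lambda t^{\theta-1}dt$. The main theorem of \citet[Theorem 4]{dV} states that a Pickands-type estimator is consistent of order $0$ if the data are independent, $q(\infty)>1$, and the \emph{log-GW tail limit}
\begin{equation}\label{lgw}
\lim_{y\to\infty}\frac{\log q(y\lambda)-\log q(y)}{g(y)}=h_\theta(\lambda)\qquad\forall\lambda>0
\end{equation}
holds for a real $\theta$ and a positive function $g$. That article singles out order $1$ as the notion wanted in applications. It obtains order $1$ in probability (Corollary 1 and Remark 5 there) when a differentiated form of \eqref{lgw} holds with a remainder of smaller order than $1/(y\sqrt{\log y})$. This excludes the normal and lognormal distributions, whose remainders are of order $(\log y)/y$.

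Subsequently, \citet{dVC} and \citet{ADGG} introduced other log-GW estimators and proved their asymptotic normality under conditions on the rate in \eqref{lgw}. For the subclass of Weibull tails, \citet{DGGG} reduced the bias by means of a second-order model. These results all retain independence and the limit \eqref{lgw}.

This article asks which assumptions are actually needed for \eqref{cons}. Theorem \ref{T1} gives a necessary and sufficient condition, for every $\rho$ and every class of distribution functions closed under the corresponding notion of tail equivalence. Theorem \ref{T2} applies it to obtain one estimator which extends both consistency results of \citet{dV}. In particular, it satisfies
\begin{equation}\label{ratio}
\sup_{\tau\in[T^{-1},T]}\bigl|n^{\tau}\bigl(1-F(\hat q_n(\tau\log n))\bigr)-1\bigr|\to0\quad\text{a.s.}\qquad\forall T>1
\end{equation}
as soon as $1-F(x)\sim H(x)$ as $x\to\infty$ for \emph{some} positive function $H$ built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$. Theorems \ref{T3} and \ref{T4} show in what sense the assumptions are sharp.

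Criteria in terms of countable decompositions of a model are known for hypothesis testing \citep{DP} and for prediction with finitely many errors \citep{WS}, and Theorem \ref{T1} is of this kind. Its proof adapts the enumeration and locking arguments of inductive inference \citep{Gold,BB} and the selection principle of \citet{Lep}. The step from Theorem \ref{T1} to \eqref{ratio} is a continuation inequality for parametric families of formulas (Lemma \ref{Ldef}).

\section{Alternative regularity conditions}

Fix $\rho\ge0$. Let $\cD_\rho$ consist of the distribution functions with $R(q(y))=y(1+o(y^{-\rho}))$ as $y\to\infty$. This only limits the size of the atoms in the tail, and holds for every continuous $F$. With $[r]_a^b:=(r\vee a)\wedge b$, define for $1\le a\le b<\infty$
\[
d_{a,b}(F,G):=\sup_{x\in\R}\bigl|h_\rho([R_F(x)]_a^b)-h_\rho([R_G(x)]_a^b)\bigr|,
\]
and let $d_{a,\infty}:=\sup_b d_{a,b}$ and $d_b:=d_{1,b}$. Thus $d_b$ compares two tails down to the probability $e^{-b}$.

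We write $F\sim_\rho G$ if $d_{a,\infty}(F,G)\to0$ as $a\to\infty$. For $F\in\cD_\rho$, this means that $F$ and $G$ have the same endpoint and that $R_G/R_F=1+o(R_F^{-\rho})$ there. For $\rho=1$, it is ordinary tail equivalence, $1-G\sim1-F$. A \emph{$\rho$-tail class} is a subset of $\cD_\rho$ which is closed under $\sim_\rho$. Membership of such a class constrains the tail only up to the accuracy demanded in \eqref{cons}.

We consider three classes. In the first two, $q(\infty)>1$ is assumed, and $s:=\log(q\vee1)$.

The first class dispenses with a limit. Put
\begin{equation}\label{phi}
\sigma(y):=s(y)-s(y/2),\qquad \varphi_y(\lambda):=\frac{s(y\lambda)-s(y)}{\sigma(y)}\quad(\lambda>0),
\end{equation}
with $\varphi_y:=0$ if $\sigma(y)=0$. Call $F$ \emph{compact} if every sequence $y_k\to\infty$ has a subsequence along which $\varphi_{y_k}$ converges pointwise to a continuous, strictly increasing function. By monotonicity, the convergence is locally uniform. This is an analogue of the stochastic compactness studied by \citet{dHR}. Let $K(F)$ be the set of these limits. We define $\cK$ as the class of compact $F$ such that
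\begin{equation}\label{det}
\text{two members of $K(F)$ which agree on $(0,1]$ are equal.}
\end{equation}
On the scale $\log\lambda$, this says that the past determines the future; see \citet{Hoch} for such notions in topological dynamics.

Under \eqref{lgw}, $K(F)$ has one element, so $F\in\cK$. Other members are given by $s(y)=f(\log y)$ for large $y$, with $f'$ positive, continuous and periodic, or with $f'>0$ and $f''(t)/f'(t)=\sin\log t$. In the first case, the limits have periodic derivatives in $\log\lambda$. In the second, they are multiples of the $h_\theta$ with $|\theta|\le1$, so the log-GW index wanders without converging.

The second class, $\cL_\rho$, consists of the $F$ for which \eqref{lgw} holds with remainder $o(y^{-\rho})$, locally uniformly in $\lambda>0$. It is enough to require this for $\lambda\ge1$, as is seen by applying the expansion at $y/M$ for fixed $M>1$. So $\cL_0$ is the log-GW domain of attraction, and the assumptions of Corollary 1 of \citet{dV} imply $F\in\cL_1$.

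The third class consists of the tails which are asymptotic to a formula. \emph{Definable} will mean first-order definable, with real parameters, in $(\R,+,\cdot,<,\exp)$. The functions $H$ in the Introduction (the logarithmico-exponential functions) are definable, and so are inverses of injective definable functions. Let $\cE$ be the class of $G$ such that $q_G$ agrees near $\infty$ with a definable function and
\begin{equation}\label{endp}
q_G(\infty)-q_G(y)\ge y^{-N}\quad\text{for some $N$ and all large $y$.}
\end{equation}
Condition \eqref{endp} is void if the endpoint is infinite. Put $\cE_\rho:=\{F:F\sim_\rho G\text{ for some }G\in\cE\}$.

Every $F$ with $1-F\sim H$ as in the Introduction belongs to $\cE_1$. By truncating the asymptotic series of their survival functions, one sees that the normal, lognormal and gamma distributions belong to $\cE_\rho$ for every $\rho$. So do the Weibull, Burr and Student distributions, and also very heavy tails outside the log-GW domain, such as $1-F(x)=1/\log x$.

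\begin{proposition}\label{P1}
$\cL_\rho$ and $\cE_\rho$ are $\rho$-tail classes. If $F$ is compact and $G\sim_0F$, then $G$ is compact, $G\in\cD_0$ and $K(G)=K(F)$. In particular, $\cK$ is a $0$-tail class.
\end{proposition}
\begin{proof}See Subsection \ref{sP1}.\end{proof}

\section{Approximation and convergence}

Let $F_n$ be the empirical distribution function and $\|\cdot\|$ the supremum norm. In place of independence, we assume only that almost surely,
\begin{equation}\label{P}
\|F_n-F\|=O(n^{-c})\quad\text{for some }c>0 .
\end{equation}
By Lemma \ref{Ldata}, this holds if for some $C,b>0$,
\begin{equation}\label{cov}
|P(X_i\le x,X_j\le x)-F(x)^2|\le C|i-j|^{-b}\qquad\forall i\ne j,\ x\in\R .
\end{equation}
Hence strong mixing at any polynomial rate suffices, and long-range dependence is allowed.

The exponent $c$ is unknown, so the threshold is chosen from the data. Let $J_n$ be the least positive integer $j$ such that $\|F_l-F_m\|\le jl^{-1/j}$ for all $1\le l\le m\le n$, and put
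\begin{equation}\label{yn}
y_n:=1\vee\frac{\log n}{3J_n}.
\end{equation}

The next result reduces the statistical problem to a deterministic one: within each of countably many subclasses, tails which are close up to level $y$ must remain close up to level $2y$.

\begin{theorem}\label{T1}
Let $\rho\ge0$. For a $\rho$-tail class $\cF$, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $\tau>1$, there is an estimator such that $(\log n)^\rho\hat\nu_n(\tau\log n)\to0$ in probability for independent data from every $F\in\cF$.
\item[(ii)] For every $\eps>0$, $\cF$ is a countable union of subclasses $\cA$, for each of which there is a $\delta\in(0,1]$ such that
\begin{equation}\label{crit}
F,G\in\cA,\quad y\ge1/\delta,\quad d_y(F,G)\le\delta\quad\Longrightarrow\quad d_{2y}(F,G)\le\eps .
\end{equation}
\item[(iii)] There is an estimator which satisfies \eqref{cons} for every $F\in\cF$ and all data obeying \eqref{P}.
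\end{enumerate}
Given countably many classes with these properties, each with its own $\rho$, one estimator satisfies (iii) for all of them.
\end{theorem}
\begin{proof}See Subsection \ref{sT1}.\end{proof}

A $\rho$-tail class satisfying (i)--(iii) will be called \emph{estimable}.

\section{A universal high quantile estimator}

\begin{theorem}\label{T2}
There is an estimator $\hat q_n$, depending on the data only, with the following properties for all data obeying \eqref{P}.
\begin{enumerate}
\item[(a)] If $F\in\cK$, then $\hat q_n$ is consistent of order $0$.
\item[(b)] For every rational $\rho\ge0$, if $F\in\cL_\rho\cup\cE_\rho$, then $\hat q_n$ is consistent of order $\rho$. In particular, \eqref{ratio} holds for every $F\in\cL_1\cup\cE_1$.
\end{enumerate}
\end{theorem}
\begin{proof}See Subsection \ref{sT2}.\end{proof}

Any other prescribed countable set of exponents can replace the rationals. For normal, lognormal and gamma data, the error in \eqref{ratio} vanishes faster than every power of $1/\log n$. Under \eqref{lgw}, Lemmas \ref{Ld} and \ref{Llim} turn (a) into
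\[
\sup_{\tau\in[T^{-1},T]}\frac{|\log\hat q_n(\tau\log n)-\log q(\tau\log n)|}{g(\log n)}\to0\quad\text{a.s.},
\]
which is the other form of quantile convergence in Theorem 4 of \citet{dV}.

Part (a) cannot be achieved by fitting a log-GW tail. Any fit $\log\hat q_n(z)=a_n+b_nh_{\theta_n}(z)$ is convex or concave in $\log z$. For $q(y)=y\exp(\frac12\sin\log y)$, which defines a member of $\cK$, consistency would require it to approximate $\log z+\frac12\sin\log z$ uniformly over several periods.

For (a) alone, there is nevertheless a short formula, inspired by the method of analogues of \citet{Lor}. One looks for a lower level at which the empirical tail had the shape it has at the threshold, and copies its continuation. Define $s_n,\sigma_n,\varphi_{n,y}$ from $F_n$ as $s,\sigma,\varphi_y$ were defined from $F$. Let $x_n$ be the least integer in $[1,y_n]$ minimising
\[
\Gamma_n(x):=\int_0^1 1\wedge|\varphi_{n,x}(\lambda)-\varphi_{n,y_n}(\lambda)|\,d\lambda+\frac1x+\frac{x}{y_n},
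\]
and put
\begin{equation}\label{analog}
\check q_n(z):=\exp\bigl(s_n(y_n)+\sigma_n(y_n)\,\varphi_{n,x_n}(z/y_n)\bigr).
\end{equation}

\begin{proposition}\label{P2}
If $F\in\cK$ and \eqref{P} holds, then $\check q_n$ is consistent of order $0$.
\end{proposition}
\begin{proof}See Subsection \ref{sP2}.\end{proof}

We now examine the hypotheses. Recall that a Hardy field is a field of germs of real functions at $+\infty$ which is closed under differentiation. The definable germs form one, so it is natural to ask whether (b) extends to all tails lying in some Hardy field. It does not.

\begin{theorem}\label{T3}
None of the following $\rho$-tail classes is estimable.
\begin{enumerate}
\item[(a)] For $\rho=0$ and any compact $F\notin\cK$: the class of compact $G$ with $K(G)=K(F)$.
\item[(b)] For any $\rho\ge0$: the class of distribution functions $\rho$-equivalent to a translate of $G$, where $q_G$ is definable and strictly increasing near $\infty$ but violates \eqref{endp}.
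\item[(c)] For any $\rho>0$: the class of distribution functions $\rho$-equivalent to some $G$ with infinite endpoint and with $R_G$ in a Hardy field.
\end{enumerate}
\end{theorem}
\begin{proof}See Subsection \ref{sT3}.\end{proof}

Consequently, a class of compact distribution functions defined by a condition on $K(F)$ is estimable if and only if it is contained in $\cK$.

Finally, let $\alpha(n)$ denote the strong mixing coefficients of a stationary sequence. The polynomial rate is needed even for Weibull tails with known index.

\begin{theorem}\label{T4}
Let $(\beta_n)$ be positive and nonincreasing, and let $\tau>1$. Consider all stationary sequences with $\alpha(n)\le\beta_n$ for $n\ge1$ and with $q$ regularly varying of index $1$. An estimator with $\hat\nu_n(\tau\log n)\to0$ in probability for all of them exists if and only if $\beta_n=O(n^{-c})$ for some $c>0$.
\end{theorem}
\begin{proof}See Subsection \ref{sT4}.\end{proof}

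\section{Discussion}

For compact tails, what makes extrapolation to probabilities $n^{-\tau}$ possible is \eqref{det}, of which the existence of a tail limit is the simplest instance. Similarly, the stronger convergence \eqref{ratio} does not require rapid convergence to a limit. It is enough that the tail is equivalent to some formula.

The results are asymptotic and pointwise in $F$, and they give no limit distributions. The estimator of Theorem \ref{T2} rests on an enumeration of models. It establishes what is attainable, and is not proposed as a numerical method. The estimator \eqref{analog} is explicit, but it compares levels far apart within $[1,\log n]$, and no claim is made about its accuracy at realistic sample sizes. A practical estimator satisfying \eqref{ratio} on a large part of $\cE_1$ remains to be found.

\section{Proofs and lemmas}

The lemmas are collected in Subsection \ref{sL}. For $u>0$, write
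\[
z\oplus u:=h_\rho^{-1}(h_\rho(z)+u),\quad z\ominus u:=h_\rho^{-1}(h_\rho(z)-u),\quad
B_F(z,u):=[q_F(z\ominus u),q_F(z\oplus u)].
\]
As long as the levels are at least $1$, we have $ze^{-u}\le z\ominus u<z\oplus u\le ze^u$, with equality at both ends if $\rho=0$. If $\rho>0$, these two levels equal $z(1\mp(u+o(1))z^{-\rho})$ as $z\to\infty$. For $z_k\to\infty$, we write $\xi_k\approx q_F(z_k)$ if for every $u>0$, eventually $\xi_k\in B_F(z_k,u)$.

A distribution function $G$ is called \emph{simple} if for every positive integer $k$, $R_G\wedge k$ is a step function with finitely many jumps, all at rational points, and with rational values. There are only countably many such truncations.

\subsection{Proof of Proposition \ref{P1}}\label{sP1}

By Lemma \ref{Ld}(d), $\cD_\rho$ is closed under $\sim_\rho$. If $G\in\cE$, then $q_G$ is not eventually constant. Being definable, it is eventually strictly increasing, so $G\in\cD_\rho$. This settles $\cE_\rho$.

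By Lemma \ref{Llim}, compact distribution functions lie in $\cD_0$, and $\cL_\rho\subset\cD_\rho$. If $G\sim_\rho F$, then $q_G(z_k)\approx q_F(z_k)$ whenever $z_k\to\infty$. Lemma \ref{Llim}, applied at the levels $y_k\lambda_k$, $y_k$ and $y_k/2$, therefore transfers to $G$ the limits of \eqref{phi} if $F$ is compact, and the defining expansion if $F\in\cL_\rho$.

\subsection{Proof of Theorem \ref{T1}}\label{sT1}

Independent data obey \eqref{P}, so (iii) implies (i).

\medskip\noindent\emph{(i) implies (ii).}
Fix $u>0$ with $e^{4u}\le\sqrt\tau$, and put $z_n:=\tau\log n$. Let $A_n(F)$ be the event $\hat q_n(z_n)\in B_F(z_n,u)$, and let $P_G$ refer to independent data from $G$. By Lemma \ref{Ld}(d,e), $P_G(A_n(F))\to1$ whenever $G\sim_\rho F\in\cF$. Writing the data as $q(Y_i)$ with standard exponential $Y_i$, we also have
\begin{equation}\label{tv}
R_G\wedge b=R_H\wedge b\quad\Longrightarrow\quad|P_G(A_n(F))-P_H(A_n(F))|\le ne^{-b}.
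\end{equation}

For $F\in\cF$, let $\cS(F)$ be the set of simple $G\sim_\rho F$, which is nonempty by Lemma \ref{Lsimple}. Give it the metric
\[
d_\infty(G,H)+\sum_{k\ge1}2^{-k}\mathbf 1\{R_G\wedge k\ne R_H\wedge k\}.
\]
It is complete. Indeed, along a Cauchy sequence each truncation is eventually constant. These truncations define a simple distribution function, which is the $d_\infty$-limit and hence is equivalent to $F$.

By \eqref{tv}, the sets $\{G:P_G(A_n(F))\ge3/4\ \forall n\ge N\}$ are closed, and they cover $\cS(F)$. By Baire's theorem, there are $H\in\cS(F)$ and an integer $k\ge1/u$ such that
\begin{equation}\label{lock}
P_G(A_n(F))\ge\tfrac34\quad\text{if } n\ge k,\ G\in\cS(F),\ R_G\wedge k=R_H\wedge k,\ d_\infty(G,H)\le1/k .
\end{equation}
Choose an integer $a\ge k$ with $d_{a,\infty}(F,H)\le1/(3k)$. Partition $\cF$ into countably many subclasses according to the value of $(k,a,R_H\wedge a)$.

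Let $F,F'$ lie in one subclass, with associated $H,H'$. Suppose that $d_y(F,F')\le1/(3k)$, where $y$ is large in terms of $a,u,\tau,\rho$. With $b:=\lfloor y\rfloor$, we have $d_b(H,H')\le d_{a,b}(H,H')\le1/k$. Define $G$ by
\[
R_G(x):=\begin{cases}R_H(x)\wedge b&\text{if }R_{H'}(x)<b,\\ R_{H'}(x)&\text{otherwise.}\end{cases}
\]
Then $G\in\cS(F')$, $R_G\wedge k=R_{H'}\wedge k$ and $d_\infty(G,H')\le1/k$. Moreover, $R_{H'}(x)\ge b$ implies $R_H(x)\ge b':=be^{-u}$, so $R_G\wedge b'=R_H\wedge b'$. For $n\ge k$ with $\log n\le b'-1$, \eqref{lock} and \eqref{tv} give
\[
P_H(A_n(F))\ge\tfrac34,\qquad P_H(A_n(F'))\ge\tfrac34-e^{-1}>\tfrac14 .
\]
Hence $B_F(z_n,u)$ and $B_{F'}(z_n,u)$ intersect.

Let $z\in[y,y\sqrt\tau]$. As $h_\rho(z_{n+1})-h_\rho(z_n)\to0$, some $n\ge k$ has $z\oplus u\le z_n\le z\oplus2u$. This $n$ satisfies $\log n\le ye^{-2u}\le b'-1$. Therefore
\[
q_F(z)\le q_F(z_n\ominus u)\le q_{F'}(z_n\oplus u)\le q_{F'}(z\oplus3u),
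\]
and likewise with $F$ and $F'$ interchanged. By Lemma \ref{Ld}(a,c), $d_{y\sqrt\tau}(F,F')\le4u$. Since $u$ can be arbitrarily small, Lemma \ref{Ltree}(a) gives (ii).

\medskip\noindent\emph{(ii) implies (iii), for countably many classes at once.}
For each of the given pairs $(\rho,\cF)$ and each integer $m\ge4$, use Lemma \ref{Ltree}(a) to cover $\cF$ by subclasses $\cA$ satisfying \eqref{crit} with $\eps=1/m$, with $my$ in place of $2y$, and with $\delta\le1/m$.

For each $\cA$, each integer $a\ge1/\delta$ and each possible truncation $r$, consider the simple $G\in\cA$ with $R_G\wedge a=r$. Choose a countable list $\cG$ of them in which all their truncations at integer levels occur. Call $(\rho,m,\delta,a,\cG)$ a \emph{model}. There are countably many models, and we enumerate them. Distances and the operations $\oplus,\ominus$ refer to the $\rho$ of the model under discussion.

A model is \emph{accepted} at time $n$ if $y_n\ge a$ and some $G\in\cG$ has $d_{a,y_n}(F_n,G)\le\delta/3$. Let $G_n$ be the first such $G$. If the model is accepted, $z>a\oplus(2/m)$ and $z\oplus(2/m)\le my_n$, then it proposes the interval $B_{G_n}(z,2/m)$ for $q(z)$. Otherwise it proposes $\R$.

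Take the largest $k\le n$ for which the proposals of the first $k$ models have a common point, and let $\hat q_n(z)$ be the common point nearest to $0$. This is a Borel function of the sample, since the suprema defining the distances can be taken over rational $x$.

Fix a sample path satisfying \eqref{P}. By Lemma \ref{Ldata}, eventually $y_n=(\log n)/(3J)$, and $d_{y_n}(F_n,F)\to0$ for every $\rho$. We claim that each model satisfies
\begin{equation}\label{sound}
d_{a,my_n}(F,G_n)\le2/m\quad\text{for all large $n$ at which it is accepted.}
\end{equation}
There is nothing to prove if it is accepted finitely often. Otherwise, $d_{a,y_n}(F,G_n)\le\delta/2$ at all large times of acceptance. Given such a time $n$, take another one $n'$ with $y_{n'}\ge my_n$. As $G_n$ and $G_{n'}$ agree up to level $a$, we get $d_{y_n}(G_n,G_{n'})\le\delta$. Hence $d_{my_n}(G_n,G_{n'})\le1/m$, and the triangle inequality gives \eqref{sound}.

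By \eqref{sound} and Lemma \ref{Ld}(b), the proposals of each model eventually contain $q(z)$ for all $z$. Thus $k\to\infty$ uniformly in $z$, so these proposals eventually contain $\hat q_n(z)$ as well.

Now let $F$ belong to one of the classes $\cF$, and fix $m$. A simple $G\sim_\rho F$ lies in one of the corresponding subclasses $\cA$. Choose $a\ge1/\delta$ with $d_{a,\infty}(F,G)\le\delta/4$. The model belonging to $\cA$, $a$ and $R_G\wedge a$ is accepted for all large $n$, because a member of its list agrees with $G$ up to level $\lceil y_n\rceil$. If $m>3eJT$, then \eqref{sound} and Lemma \ref{Ld}(b) show that eventually
\[
\hat q_n(z)\in B_{G_n}(z,2/m)\subset B_F(z,4/m)\qquad\forall z\in[T^{-1}\log n,T\log n].
\]
As $m$ is arbitrarily large, \eqref{cons} follows from Lemma \ref{Ld}(e).

\subsection{Proof of Proposition \ref{P2}}\label{sP2}

Fix a path satisfying \eqref{P}. By Lemmas \ref{Ldata} and \ref{Ld}(e), it suffices to show that $\check q_n(y_n\lambda_n)\approx q(y_n\lambda_n)$ when $\lambda_n$ stays in a compact subset of $(0,\infty)$. We may pass to subsequences, so assume that $\lambda_n\to\lambda$ and $\varphi_{y_n}\to\varphi\in K(F)$.

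By Lemmas \ref{Ldata} and \ref{Ld}(b), $q_{F_n}(z_n)\approx q(z_n)$ whenever $y_n\ge z_n\to\infty$. Lemma \ref{Llim} then yields
\begin{equation}\label{emp}
\frac{s_n(y_n)-s(y_n)}{\sigma(y_n)}\to0,\qquad\frac{\sigma_n(y_n)}{\sigma(y_n)}\to1,\qquad\varphi_{n,y_n}\to\varphi\ \text{ on }(0,1].
\end{equation}
In the same way, if $x_n'\to\infty$, $x_n'=o(y_n)$ and $\varphi_{x_n'}\to\psi$, then $\varphi_{n,x_n'}\to\psi$ on all of $(0,\infty)$.

We have $\varphi_{\lfloor y_n\rfloor}\to\varphi$. Repeating the terms $\lfloor y_n\rfloor$ sufficiently often produces integers $x_n'$ as above with $\psi=\varphi$. Therefore $\Gamma_n(x_n)\le\Gamma_n(x_n')\to0$, so $x_n\to\infty$ and $x_n=o(y_n)$.

Along a further subsequence, $\varphi_{x_n}\to\psi\in K(F)$. Since the integral in $\Gamma_n(x_n)$ vanishes, $\psi=\varphi$ on $(0,1]$, and by \eqref{det}, $\psi=\varphi$. By monotonicity, $\varphi_{n,x_n}(\lambda_n)\to\varphi(\lambda)$. Together with \eqref{emp}, this gives $(\log\check q_n(y_n\lambda_n)-s(y_n))/\sigma(y_n)\to\varphi(\lambda)$, and Lemma \ref{Llim} completes the proof.

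\subsection{Proof of Theorem \ref{T2}}\label{sT2}

By Theorem \ref{T1} and Proposition \ref{P1}, it suffices to show that each class is estimable. For $\cK$, this is Proposition \ref{P2}.

\medskip\noindent\emph{The class $\cL_\rho$.}
We verify (i) with $\tau=2$, using the extrapolation formula of \citet{dV}. Let $y:=(\log n)/16$. For independent data, $\|F_n-F\|=O(n^{-2/5})$ a.s., so $d_{5y}(F_n,F)\to0$ by \eqref{lip}. By Lemmas \ref{Ld}(b) and \ref{Llim},
\[
s_n(y\lambda)=s(y)+g(y)\bigl(h_\theta(\lambda)+o(y^{-\rho})\bigr),\qquad\lambda\in\{1,2,4\}.
\]
With $\Delta_j:=s_n(2^jy)-s_n(2^{j-1}y)$, we obtain $\Delta_2/\Delta_1=2^\theta+o(y^{-\rho})$ and
\[
s_n(y)+\Delta_1\sum_{j=0}^4(\Delta_2/\Delta_1)^j=s(y)+g(y)\bigl(h_\theta(32)+o(y^{-\rho})\bigr).
\]
By Lemma \ref{Llim}, the exponential of the left-hand side is $\approx q(2\log n)$.

\medskip\noindent\emph{The class $\cE_\rho$.}
We verify (ii). Every definable function is eventually bounded by an iterate of $\exp$ \citep{vdDM}. So for $G\in\cE$, there is a $k\ge0$ such that the $k$-fold logarithm $f(t):=\log_kq_G(e^t)$ eventually satisfies $|f(t)|\le t$; take $k=0$ if the endpoint is finite.

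Eventually $f'>0$, and the definable function $f''/f'$ has a limit in $[-\infty,\infty]$. The value $+\infty$ contradicts $|f(t)|\le t$, and $-\infty$ contradicts \eqref{endp} or $f(\infty)=\infty$. Thus for some integer $N$, $f$ is $C^2$ on $(N,\infty)$ and
\begin{equation}\label{fb}
|f(t)|\le t,\qquad f'(t)\ge e^{-Nt},\qquad|f''(t)/f'(t)|\le N\qquad\forall t>N .
\end{equation}
There are countably many choices of $k$, $N$ and a first-order formula. For each, the parameters defining a function with these properties form a definable set. Apply Lemma \ref{Ldef} to each of these families, with $A:=N+\rho+1$. This covers $\cE$ by countably many pieces on each of which $k$ and $N$ are fixed and \eqref{cont} holds with a fixed $C$.

Let $G,\tilde G$ be in one piece, with functions $f,\tilde f$. Let $y=e^t$ be large, and suppose that $d_{y/e^3,y}(G,\tilde G)\le\eta\le1/4$. The derivative of $f(\log z)$ with respect to $h_\rho(z)$ is $f'(\log z)z^{-\rho}$. By \eqref{fb}, for $\log z\in[t-3,t+2]$ it lies within a factor $c:=e^{3(N+\rho)}$ of
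\[
w:=f'(t)e^{-\rho t}\ge ye^{-At}.
\]
Lemma \ref{Ld}(b) therefore gives $|f-\tilde f|\le c\eta w$ on $[t-2,t-1]$. By \eqref{cont}, $|f-\tilde f|\le C(c\eta+1/y)w$ on $[t-2,t+2]$.

Put $C':=Cc^2$ and $u:=C'(\eta+1/y)$. If $u\le1/4$, it follows that $q_{\tilde G}(z)\in B_G(z,u)$ for $z\in[y,ey]$. By Lemma \ref{Ld}(c),
\begin{equation}\label{dbl}
d_{y,2y}(G,\tilde G)\le C'(\eta+1/y).
\end{equation}

Given $\eps>0$, choose for each piece a $\delta>0$ with $(3+4C')\delta\le\eps\wedge\frac14$. For each positive integer $a$, let $\cA$ consist of the $F\in\cE_\rho$ with $d_{a,\infty}(F,G)\le\delta$ for some $G$ in the piece. These classes cover $\cE_\rho$. If $F,\tilde F\in\cA$ and $d_y(F,\tilde F)\le\delta$, with $y$ large in terms of $\cA$, then \eqref{dbl} applies with $\eta=3\delta$. Hence $d_{2y}(F,\tilde F)\le3\delta+4C'\delta\le\eps$. This is \eqref{crit}, after decreasing the $\delta$ there to absorb the lower bound on $y$.

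\subsection{Proof of Theorem \ref{T3}}\label{sT3}

(a) Let $\psi_0\ne\psi_1$ in $K(F)$ agree on $(0,1]$. After relabelling, $\psi_0(\mu')<\psi_1(\mu)$ for some $1<\mu<\mu'$. Choose $u_k^0,u_k^1,v_k\to\infty$ with $\varphi_{u_k^i}\to\psi_i$, $\varphi_{v_k}\to\psi_0$ and
\[
v_k\ge(k+1)^2\max\{u_k^0,u_k^1,u_{k+1}^0,u_{k+1}^1\}\qquad(k\ge1),
\]
all of them, including $v_0$, so large that $\sigma>0$ there.

For $\omega\in\{0,1\}^{\mathbb N}$, put $u_k:=u_k^{\omega_k}$, $b_1:=v_0$ and $b_{k+1}:=b_kv_k/u_k$. Let $s_\omega:=s$ on $(0,b_1]$, and recursively
\[
s_\omega(b_k\lambda):=s_\omega(b_k)+\bigl(s_\omega(b_k)-s_\omega(b_k/2)\bigr)\varphi_{u_k}(\lambda),\qquad1<\lambda\le v_k/u_k .
\]
On $[b_k,b_{k+1}]$, $s_\omega$ is a rescaled, increasing affine image of $s$ on $[u_k,v_k]$. Let $F_\omega$ have $q_{F_\omega}=\exp s_\omega$, and let $\varphi^\omega_y$ be its functions \eqref{phi}.

On any compact set and for large $k$, $\varphi^\omega_{b_k}$ equals $\varphi_{v_{k-1}}$ for $\lambda\le1$ and $\varphi_{u_k}$ for $\lambda\ge1$. Since $\psi_0=\psi_1$ on $(0,1]$, it follows that $\varphi^\omega_{b_k}-\psi_{\omega_k}\to0$ locally uniformly.

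Now let $z_j\to\infty$, and let $b_{k_j}$ be nearest to $z_j$ on a logarithmic scale. Along a subsequence, one of two cases occurs.
\begin{itemize}
\item $z_j/b_{k_j}\to c\in(0,\infty)$ and $\omega_{k_j}$ is constant. Then $\varphi^\omega_{z_j}$ and $\varphi_{cu_{k_j}}$ converge to the same limit.
\item $|\log(z_j/b_{k_j})|\to\infty$. Then $\varphi^\omega_{z_j}=\varphi_{z_j'}$ eventually on every compact set, where $z_j'\to\infty$ is the level copied to $z_j$.
\end{itemize}
So $F_\omega$ is compact and $K(F_\omega)\subset K(F)$. The intervals $[ku_k,v_k/k]$ cover a half-line, so every sequence $z_j'\to\infty$ arises in the second case. Hence $K(F_\omega)=K(F)$.

Suppose that $\omega$ and $\omega'$ first differ at a large $k$, with $\omega_k=0$. They share $b_k$, and $d_{b_k}(F_\omega,F_{\omega'})=0$. Also $x:=q_{F_\omega}(b_k\mu')<q_{F_{\omega'}}(b_k\mu)$. Evaluating at $x$ gives $d_{\mu'b_k}(F_\omega,F_{\omega'})>\log(\mu'/\mu)$, and Lemma \ref{Ltree}(b) applies.

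\medskip
(b) We may take $q=q_G$ continuous and strictly increasing throughout. The limit of $yq''(y)/q'(y)$ exists, and it is $-\infty$, since otherwise \eqref{endp} would hold. So $q'$ is eventually decreasing, and $q'(\lambda y)/q'(y)\to0$ for $\lambda>1$.

Suppose that (ii) holds with $\eps=1/4$. One subclass, with $\delta\le1/4$ say, contains uncountably many translates of $G$. It therefore contains two whose offset $c>0$ is arbitrarily small. The distances are translation invariant, so take these to be $q$ and $q+c$.

Let $y$ be the least $z\ge1$ with $q(z\oplus\delta)-q(z)=c$. It exists for small $c$ and tends to infinity as $c\to0$. By Lemma \ref{Ld}(c), the two translates have $d_y\le\delta$, and so $d_{2y}\le1/4$. Put $z:=3y/2$. As $\frac32e^{1/4}<2$, Lemma \ref{Ld}(b) gives $q(z\oplus\frac14)-q(z)\ge c$. However, as $e^{1/4}<3/2$,
\[
\frac{q(z\oplus\frac14)-q(z)}{q(y\oplus\delta)-q(y)}=O(1)\,\frac{q'(3y/2)}{q'(e^{1/4}y)}\to0,
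\]
a contradiction.

\medskip
(c) Some Hardy field contains a germ $E$ which exceeds every iterate of $\exp$ \citep{Bos}. Every Hardy field extends to one which contains $\R$ and $x$ and is closed under $\exp$ and $\log$ \citep{Ros}. We perturb $E$, using a device familiar from the study of such germs.

Let $E_0:=E$ and $E_{k+1}:=E_k'/E_k$. By integration and induction, each $E_k$ exceeds every iterate of $\exp$. Since $(1/\log E_k)'\to0$, eventually $E_{k+1}\le(\log E_k)^2$. Also, $E^{(k)}$ is $E_0\cdots E_k$ plus a polynomial in $E_0,\dots,E_{k-1}$. So for a nonzero real polynomial $P$, the germ $P(E,E',\dots,E^{(k)})$ is a nonzero polynomial in $E_0,\dots,E_k$. It is asymptotic to its lexicographically leading term, and thus is bounded away from $0$.

Let $b$ be smooth, with support in $[0,1]$ and $b(1/2)=1$. Put
\[
\chi_\omega(t):=t+e^{-\sqrt t}\sum_{k\ge k_0}\omega_kb(t-k),
\]
with $k_0$ so large that all $\chi_\omega$ are strictly increasing. Each derivative of $E$ is bounded by a power of $E$. Hence $\chi_\omega\circ E-E$ and all its derivatives are $O(E^{-m})$ for every $m$. Replacing $E$ by $\chi_\omega\circ E$ therefore changes $P(E,\dots,E^{(k)})$ by $o(1)$, and leaves it eventually nonzero. So $\chi_\omega\circ E$ generates a Hardy field.

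Define $R_{F_\omega}(x):=\exp\chi_\omega(E(x))$ for $x\ge x_0$, with $x_0$ large, and $R_{F_\omega}(x):=0$ otherwise. Then $F_\omega$ belongs to the class. If $\omega,\omega'$ first differ at a large $k$, then $d_{e^k}(F_\omega,F_{\omega'})=0$. Evaluating where $E(x)=k+\frac12$ gives $d_{e^{k+1}}(F_\omega,F_{\omega'})\ge e^{\rho k-\sqrt{k+1}}\to\infty$. Lemma \ref{Ltree}(b) applies.

\subsection{Proof of Theorem \ref{T4}}\label{sT4}

Sufficiency follows from Lemma \ref{Ldata}(a) and Proposition \ref{P2}. Suppose that $\beta_n$ is not $O(n^{-c})$ for any $c>0$. For $k\ge3$, choose increasing $n_k$ with $n_k^{-1/k}\le\beta_{n_k}\wedge2^{-k}$. Put $p_k:=n_k^{-2/k}$ and $a_k:=\log(2/p_k)=o(\log n_k)$. Let $n_k$ grow so fast that $a_k<\log n_k$ and $2\tau\log n_k<a_{k+1}$.

Take independent variables $\xi_{k,l}\sim\mathrm{Bernoulli}(p_k/n_k)$ and $V_l\sim\mathrm{Uniform}(0,1)$, $l\in\mathbb Z$. Let $N_i$ be the largest $k$ such that $\xi_{k,l}=1$ for some $l\in(i-n_k,i]$, or $0$ if there is none. It is finite a.s. Let $G$ be the continuous distribution function of $N_i+V_i$. Then $Y_i:=R_G(N_i+V_i)$ is stationary with standard exponential marginals.

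The sequences $(Y_i)_{i\le0}$ and $(Y_i)_{i\ge n}$ share only the $\xi_{k,l}$ with $n-n_k<l\le0$. Setting these to zero makes the second sequence independent of the first, and changes it with probability at most $\sum_{k:n_k>n}p_k\le\beta_n/4$. Hence $\alpha(n)\le\beta_n$.

As $P(N_i\ge k)\ge p_k/2$, the inequality $N_i<k$ implies $Y_i\le a_k$. Therefore
\begin{equation}\label{unseen}
P\Bigl(\max_{1\le i\le n_k}Y_i>a_k\Bigr)\le2\sum_{j\ge k}p_j\to0 .
\end{equation}

Let $\chi_k(y)$ be $0$ for $y\le a_k$, $1$ for $y\ge\log n_k$, and linear in $\log y$ in between. Put $q_\omega(y):=y\exp\sum_k\omega_k\chi_k(y)$, which is regularly varying of index $1$, and $X_i:=q_\omega(Y_i)$.

Fix $0<u<\frac12\wedge\log\tau$ and let $z:=\tau\log n_k$. Changing $\omega_k$ alone replaces $[q_\omega(ze^{-u}),q_\omega(ze^u)]$ by a disjoint interval. Outside the event in \eqref{unseen}, it does not change the sample of size $n_k$. So for independent fair bits $\omega_k$, any estimator falls in this interval with probability at most $\frac12+o(1)$. If it were consistent for every $\omega$, this probability would tend to $1$ by Lemma \ref{Ld}(e) and dominated convergence.

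\subsection{Lemmas}\label{sL}

\begin{lemma}\label{Ld}
(a) $d_{a,b}$ is a pseudometric, increases with the interval $[a,b]$, and satisfies $d_{a,c}\le d_{a,b}+d_{b,c}$.

(b) If $d_{a,b}(F,G)\le u$, $z>a\oplus u$ and $z\oplus u\le b$, then $q_G(z)\in B_F(z,u)$.

(c) If $q_F(z)\le q_G(z\oplus u)$ and $q_G(z)\le q_F(z\oplus u)$ for all $z\in[a,b]$, then $d_{a,b}(F,G)\le u$.

(d) $F\sim_\rho G$ if and only if $q_G(z_k)\approx q_F(z_k)$ whenever $z_k\to\infty$. Also, $F\in\cD_\rho$ if and only if for each $u>0$, $q(z)<q(z\oplus u)$ for large $z$. The class $\cD_\rho$ is closed under $\sim_\rho$.

(e) If $F\in\cD_\rho$ and $z_k\to\infty$, then $\xi_k\approx q(z_k)$ if and only if $z_k^\rho\bigl(R(\xi_k)/R(q(z_k))-1\bigr)\to0$. The same holds in probability.
\end{lemma}
\begin{proof}
Truncation is a contraction, and $h_\rho([r]_a^c)=h_\rho([r]_a^b)+h_\rho([r]_b^c)-h_\rho(b)$. This gives (a).

For (b), $x=q_G(z)$ has $R_G(x)\ge z$, so $R_F(x)\ge z\ominus u$, that is, $q_F(z\ominus u)\le q_G(z)$. The upper bound follows by interchanging $F$ and $G$ and using the level $z\oplus u$.

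For (c), if $[R_G(x)]_a^b=z\oplus u$ with $z\ge a$, then $x\ge q_G(z\oplus u)\ge q_F(z)$, so $R_F(x)\ge z$. Thus $h_\rho([R_G]_a^b)\le h_\rho([R_F]_a^b)+u$ everywhere, and symmetrically.

The first assertion of (d) follows from (b) and (c). The second holds because $R(q(z))\ge z$, while $R(q(z))<z\oplus u$ is equivalent to $q(z)<q(z\oplus u)$. For the third, use $q_G(z)\le q_F(z\oplus u)<q_F(z\oplus2u)\le q_G(z\oplus3u)$.

For (e), note that for large $z$, $\xi\in B_F(z,u)$ implies $z\ominus u\le R(\xi)<z\oplus2u$, which in turn implies $\xi\in B_F(z,2u)$.
\end{proof}

\begin{lemma}\label{Llim}
Let $y_k\to\infty$ and $\lambda_k\to\lambda\in(0,\infty)$.

(a) If $F$ is compact, then $F\in\cD_0$. If also $\varphi_{y_k}\to\varphi$, then for $\rho=0$, $\xi_k\approx q(y_k\lambda_k)$ is equivalent to $(\log\xi_k-s(y_k))/\sigma(y_k)\to\varphi(\lambda)$.

(b) If $F\in\cL_\rho$, then $F\in\cD_\rho$, and $\xi_k\approx q(y_k\lambda_k)$ is equivalent to $(\log\xi_k-s(y_k))/g(y_k)=h_\theta(\lambda_k)+o(y_k^{-\rho})$.
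\end{lemma}
\begin{proof}
In (a), the normalised logarithms of the endpoints of $B_F(y_k\lambda_k,u)$ tend to $\varphi(\lambda e^{\pm u})$, and $\varphi$ is continuous and strictly increasing. In (b), they equal $h_\theta(\lambda_k)+(c_\pm(u)+o(1))y_k^{-\rho}$, where $c_-(u)<0<c_+(u)$ and both tend to $0$ with $u$. The equivalences follow. In both cases the endpoints eventually differ, so Lemma \ref{Ld}(d) gives membership of $\cD_\rho$.
\end{proof}

\begin{lemma}\label{Lsimple}
Every $F\in\cD_\rho$ is $\rho$-equivalent to a simple distribution function.
\end{lemma}
\begin{proof}
Starting from a large rational $r_1$, choose rationals with
\[
1/k<h_\rho(r_{k+1})-h_\rho(R(q(r_k)))<2/k .
\]
Then $r_k\uparrow\infty$, $h_\rho(r_{k+1})-h_\rho(r_k)\to0$ and $q(r_k)<q(r_{k+1})$. Take rational $x_k\in[q(r_k),q(r_{k+1}))$. Let $R_G$ be $0$ below $x_1$, $r_k$ on $[x_k,x_{k+1})$, and $\infty$ from $q(\infty)$ on. On $[x_k,x_{k+1})$ we have $r_k\le R_F<r_{k+2}$, so $G\sim_\rho F$.
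\end{proof}

\begin{lemma}\label{Ldata}
(a) \eqref{cov} implies \eqref{P}.

(b) On a path satisfying \eqref{P}, $J_n$ is eventually a constant $J$, and $d_{2y_n}(F_n,F)\to0$ for every $\rho\ge0$.
\end{lemma}
\begin{proof}
(a) Assume $b<1$ and put $c:=b/4$. The variances of $F_n(x)$ and $F_n(x-)$ are $O(n^{-b})$, uniformly in $x$. Chebyshev's inequality at $\lceil n^c\rceil$ equally spaced quantiles gives $P(\|F_n-F\|>2n^{-c})=O(n^{3c-b})=O(n^{-c})$. Apply the Borel--Cantelli lemma along $n_k=k^r$, with an integer $r>1/c$. For $n_k\le n<n_{k+1}$, use $\|F_n-F_{n_k}\|\le(n-n_k)/n=O(n^{-1/r})$.

(b) $J_n$ is nondecreasing, and it is bounded by \eqref{P}. Letting $m\to\infty$ in its definition gives $\|F_n-F\|\le Jn^{-1/J}$. By the mean value theorem,
\begin{equation}\label{lip}
d_y(F_n,F)\le y^\rho e^y\|F_n-F\|\qquad\forall y\ge1,
\end{equation}
and by \eqref{yn}, eventually $e^{2y_n}=n^{2/(3J)}$.
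\end{proof}

\begin{lemma}\label{Ltree}
(a) Condition (ii) of Theorem \ref{T1} is unchanged if $2y$ is replaced by $My$, for any $M>1$.

(b) Let $F_\omega\in\cF$ for $\omega\in\{0,1\}^{\mathbb N}$, and let $\eps>0$ and $M>1$. Suppose that for all large $k$, whenever $\omega$ and $\omega'$ first differ at $k$, some $y\ge k$ has $d_y(F_\omega,F_{\omega'})=0$ and $d_{My}(F_\omega,F_{\omega'})>\eps$. Then (ii) fails.
\end{lemma}
\begin{proof}
(a) The condition for $M$ implies the one for any smaller factor. To obtain it for $M^2$, take a cover for $\eps$. Intersect each of its members, with constant $\delta$ say, with the members of a cover for the tolerance $\delta$, and apply the two implications in succession.

(b) Take any countable cover of $\cF$. By Baire's theorem, $\{\omega:F_\omega\in\cA\}$ is dense in a cylinder for some member $\cA$. For every large $k$, this set contains two sequences which first differ at $k$. So \eqref{crit} with factor $M$ fails for every $\delta$.
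\end{proof}

The last lemma uses the following facts. The real exponential field is o-minimal: definable subsets of $\R$ are finite unions of points and intervals \citep{Wil}. Consequently \citep{vdD}:
\begin{itemize}
\item A definable set is a finite union of cells, each in definable bijection with a point or an open set of its own dimension.
\item A definable subset of $\R^p$ has dimension less than $p$ if and only if it has empty interior, and it is then nowhere dense.
\item For each $r$, a definable function on an open set is $C^r$ outside a relatively closed definable set with empty interior.
\item Definable germs at $+\infty$ form a Hardy field, and each has a limit in $[-\infty,\infty]$.
\end{itemize}
We also need the quasi-convex decomposition of \citet[Theorem 1.2]{KP}: a definable family $(S_t)$ of subsets of a Euclidean space can be partitioned into finitely many definable families $(S_t^j)$ such that any $x,x'\in S_t^j$ are joined in $S_t^j$ by an arc of length at most $M|x-x'|$, with $M$ independent of $t$.

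\begin{lemma}\label{Ldef}
Let $(\theta,t)\mapsto f_\theta(t)$ be definable on $\Theta\times(N,\infty)$, with $|f_\theta(t)|\le t$, and let $A>0$. Then $\Theta$ is a countable union of sets, for each of which there is a $C$ such that any two of its points $\theta,\theta'$ satisfy
\begin{equation}\label{cont}
\sup_{[t-2,t+2]}|f_\theta-f_{\theta'}|\le C\Bigl(\sup_{[t-2,t-1]}|f_\theta-f_{\theta'}|+e^{-At}\Bigr)\qquad\forall t\ge C .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $p:=\dim\Theta$. If $p=0$, take singletons. Otherwise, by cell decomposition we may assume that $\Theta$ is open in $\R^p$. By the induction hypothesis, countably many definable subsets with empty interior may be discarded.

\emph{Step 1: bounds on derivatives.} Let $B\subset\Theta\times(N,\infty)$ be definable. Suppose that the set of $\theta$ with $(\theta,t)\in B$ for arbitrarily large $t$ has nonempty interior. By o-minimality, it is the union over $m$ of the definable sets $\{\theta:\{\theta\}\times(m,\infty)\subset B\}$. By Baire's theorem, $B$ then contains $V\times(m,\infty)$ for some $m$ and some open box $V$.

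This is impossible if $B$ is the set of points near which $f$ is not $C^{p+1}$. It is also impossible if $B$ is the set of remaining points at which $|\partial f/\partial\theta_i|>e^t$, by the mean value theorem and $|f|\le t$. So after discarding a definable set with empty interior, each $\theta$ has the following property: for large $t$, $f$ is $C^{p+1}$ near $(\theta,t)$, and $D_i(t):=\partial f_\theta(t)/\partial\theta_i$ satisfies $|D_i(t)|\le e^t$ for all $i$.

\emph{Step 2: a linear differential inequality.} Fix such a $\theta$. The derivative of a bounded definable germ tends to $0$. So for definable germs, a bound $O(e^{ct})$ is preserved by differentiation.

We construct monic differential operators $P_i$ of order $i$, with bounded definable coefficients, such that $P_iD_j=O(e^{-At})$ for $j\le i$. Let $P_0$ be the identity. Given $P_{i-1}$, put $W:=P_{i-1}D_i=O(e^t)$. If $|W|\le e^{-At}$ eventually, let $b:=0$. Otherwise, $|W|>e^{-At}$ eventually, and we let $b:=W'/W$, whose limit lies in $[-A,1]$. In both cases, $P_i:=(d/dt-b)P_{i-1}$ is as required.

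Now put
\[
\Phi_t(\theta):=\bigl(e^{-At}\theta,\,f_\theta(t),\,f_\theta'(t),\dots,f_\theta^{(p-1)}(t)\bigr),\qquad\Psi_t(\theta):=f^{(p)}_\theta(t).
\]
Applying $P_p$ to $\sum_iv_iD_i$, we find an integer $m$ such that for all $t>m$, $f$ is $C^{p+1}$ near $(\theta,t)$ and the differentials in $\theta$ satisfy
\begin{equation}\label{inf}
|\mathrm d\Psi_t(\theta)v|\le m\,|\mathrm d\Phi_t(\theta)v|\qquad\forall v\in\R^p .
\end{equation}
The $\theta$ for which a given $m$ works form a definable set. Discarding its boundary points, it remains to treat its interior $U$.

\emph{Step 3: passage to differences.} For $t>m$, $S_t:=\Phi_t(U)$ is the graph of a $C^1$ map. By \eqref{inf}, along any rectifiable arc in $S_t$, the function $\Psi_t\circ\Phi_t^{-1}$ changes by at most $m$ times the length of the arc.

Take the quasi-convex decomposition $(S_t^j)$. By o-minimality, each $\theta\in U$ has an index $j$ and an integer $l>m$ such that $\Phi_t(\theta)\in S_t^j$ for all $t\ge l$. Partition $U$ according to $(j,l)$, and further into countably many sets of diameter at most $1$.

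For $\theta,\theta'$ in one of these sets and $t\ge l$, we obtain $|\Psi_t(\theta)-\Psi_t(\theta')|\le mM|\Phi_t(\theta)-\Phi_t(\theta')|$. Thus $\Delta:=f_\theta-f_{\theta'}$ satisfies
\begin{equation}\label{ode}
|\Delta^{(p)}(t)|\le mM\Bigl(e^{-At}+\sum_{k<p}|\Delta^{(k)}(t)|\Bigr)\qquad\forall t\ge l .
\end{equation}

\emph{Step 4: continuation.} Let $t\ge l+2$ and $I:=[t-2,t-1]$. The interpolation inequality for intermediate derivatives states that for every $\eta>0$,
\[
\sum_{k<p}\sup_I|\Delta^{(k)}|\le\eta\sup_I|\Delta^{(p)}|+C_{p,\eta}\sup_I|\Delta| .
\]
Take $\eta=1/(2mM)$ and insert \eqref{ode}. This bounds the left-hand side by a constant times $\sup_I|\Delta|+e^{-At}$. By \eqref{ode} and Gronwall's inequality for the vector $(\Delta,\dots,\Delta^{(p-1)})$, the bound extends to $[t-2,t+2]$, with a constant depending only on $p,m,M$ and $A$.
\end{proof}

\end{document}
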